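\documentclass[leqno,11pt,a4paper]{article}
\usepackage[left=3.2cm,top=2.2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LG}{\mathbb{G}}
\newcommand{\AG}{\mathbb{A}}
\newcommand{\dint}{{\rm d}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{\bfseries Distances between Poisson $k$-flats:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
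\maketitle

\begin{abstract}
For a stationary Poisson process of $k$-flats in $\RR^d$ with $k<d/2$, Schulte and Th\"ale found the mean and the asymptotic variance of the number of close pairs of flats. They also proved a Berry--Esseen bound for this number and obtained Poisson limits for the distances near zero and near a positive value. All five theorems are reproved here from the Mecke formula and the two classical Stein equations, without chaos expansions or Malliavin operators. The central limit theorem rests on two observations: inserting flats cannot destroy a close pair, and the solution of the Gaussian Stein equation is a difference of two convex functions. The Kolmogorov distance is then bounded by the standard deviations of just two explicit random variables.
\end{abstract}

\section{Introduction}

Two $k$-flats in general position in $\RR^d$ have a unique shortest connecting segment if $k<d/2$. Schneider \cite{Schneider} proposed to measure the \textbf{proximity} of a Poisson flat process by counting the short segments, and he determined the mean of this count; see also \cite[Chapter 4.4]{SW}. Its fluctuations and the extreme values of the segment lengths were studied by Schulte and Th\"ale \cite{ST}. Their proofs use the Wiener--It\^o chaos decomposition and two general limit theorems \cite{Schulte,STorder}, both obtained by the Malliavin--Stein method. Hug, Th\"ale and Weil \cite{HTW} extended the theory to length-power direction functionals, using chaos expansions and cumulants.

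The general tools have since been streamlined. Shorter or more convenient Kolmogorov bounds for Poisson functionals appear in \cite{ET,LPS,LRPY,Trauthwein} and, most recently, in the work of Trauthwein and Yukich \cite{TY}. The central limit theorem of \cite{ST} can be deduced from \cite[Theorem 2.1]{TY} by estimating five integrals, but the main work then lies in that theorem, whose proof again needs the Malliavin calculus. For Poisson approximation, sharper bounds were found by Decreusefond, Schulte and Th\"ale \cite{DST}, and Pianoforte and Schulte \cite{PS} showed that a size-bias coupling suffices.

In this note we prove the five main theorems of \cite{ST}, under the original assumptions, from a single size-bias identity. The main point is the proof of the central limit theorem. It uses no general normal approximation theorem, no Poincar\'e inequality, no Taylor remainder and no concentration or smoothing argument. Beyond standard measure theory, we quote three textbook facts: the Mecke formula, the bound on the solution of the Chen--Stein recursion, and Kallenberg's criterion for the convergence of point processes. Only the first of these enters the central limit theorem.

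The ideas have the following sources. The use of the monotonicity of $w\mapsto wf(w)$, where $f$ solves Stein's equation, to handle unbounded couplings is due to Shao and Zhang \cite{SZ}. They treated exchangeable pairs, and their device was brought to the Malliavin--Stein setting in \cite{LRPY}. Normal approximation by size biasing is developed in \cite{GR}; see \cite{GZ} for bounded monotone couplings and \cite{CRX} for Palm couplings. Our contribution is to combine these ideas in the two-sided inequality of Lemma \ref{lem:sandwich}, whose two sides are explicit counts. The Poisson approximation step is the argument of \cite{BHJ,PS}, and the geometric lemma is a compressed form of the computation in \cite{Schneider,ST}.

Section \ref{sec:results} states the theorems, and Section \ref{sec:mecke} derives the size-bias identity. Sections \ref{sec:moments}, \ref{sec:clt} and \ref{sec:poisson} treat the moments, the Gaussian limit and the Poisson limits, in this order.

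\section{Statement of the main results}\label{sec:results}

\subsection{Framework}

Write $\LG_k^d$ and $\AG_k^d$ for the spaces of linear and of affine $k$-dimensional subspaces of $\RR^d$, and $\ell_E$ for Lebesgue measure on a flat $E$. Fix $t>0$ and a probability measure $\QQ$ on $\LG_k^d$. Let $\eta$ be a \textbf{Poisson $k$-flat process} whose intensity measure $\Theta$ is determined by
\begin{equation}\label{eq:theta}
\int f\,\dint\Theta=t\int_{\LG_k^d}\int_{L^\perp}f(L+x)\,\ell_{L^\perp}(\dint x)\,\QQ(\dint L)
\end{equation}
for measurable $f\geq0$. The standing assumptions are those of \cite{ST}:
\begin{description}
\item[(A1)] $\QQ^2$-almost every pair $(M,L)$ is in general position.
\item[(A2)] $1\leq k<d/2$.
\end{description}
Under (A2), general position means $M\cap L=\{0\}$. If the directions of two flats $E,F$ have this property, $\dist(E,F)$ is the length of a unique segment, whose \textbf{midpoint} we call $m(E,F)$. Any condition on $m(E,F)$ is understood to fail for other pairs. Almost surely $\eta$ contains no such exceptional pair.

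The \textbf{subspace determinant} $[M,L]\in[0,1]$ is the $2k$-volume of the parallelepiped spanned by orthonormal bases of $M$ and $L$. It is positive exactly in general position. We write $V_j$ for $j$-dimensional volume, $\kappa_j$ for the volume of the $j$-dimensional unit ball, and $\eta^n_{\neq}$ for the set of $n$-tuples of distinct flats of $\eta$. Furthermore, $\Phi$ and $\varphi$ are the standard normal distribution function and density, and $\Po_\lambda$ is the Poisson law with mean $\lambda$.

Throughout, $K\subset\RR^d$ is compact and convex with $V_d(K)>0$, and $K_\varrho=\varrho K$ for $\varrho\geq1$. We abbreviate
$$\psi(M)=\int_{\LG_k^d}[M,L]\,\QQ(\dint L),\qquad c_0=\frac{t^2}{2}\,V_d(K)\int_{\LG_k^d}\psi(M)\,\QQ(\dint M),$$
and note that $c_0>0$ by (A1). Constants may depend on $d,k,\QQ,t,K$ and on the parameters $\delta,\sigma$ below, but never on $\varrho$ or $m$.

\subsection{The classical proximity}

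For $\delta>0$ the \textbf{proximity functional} is
$$\pi_t(K,\delta)=\frac12\sum_{(E,F)\in\eta^2_{\neq}}\one\{m(E,F)\in K,\ \dist(E,F)\leq\delta\}.$$
The next three statements are Theorems 2.1--2.3 of \cite{ST}. (For $\delta=0$ the functional vanishes almost surely.)

\begin{theorem}\label{thm:mean}
We have $\EE\pi_t(K,\delta)=c_0\,\kappa_{d-2k}\,\delta^{d-2k}$.
\end{theorem}

\begin{theorem}\label{thm:var}
As $\varrho\to\infty$,
$$\varrho^{-(d+k)}\,\VV\pi_t(K_\varrho,\delta)\longrightarrow t^3\kappa_{d-2k}^2\,\delta^{2(d-2k)}\,{\cal I}(K),$$
where
$${\cal I}(K)=\int_{\LG_k^d}\psi(M)^2\int_{M^\perp}V_k\big(K\cap(M+y)\big)^2\,\ell_{M^\perp}(\dint y)\,\QQ(\dint M).$$
\end{theorem}

\begin{theorem}\label{thm:clt}
For some constant $C$ and all $\varrho\geq1$,
$$\sup_{z\in\RR}\left|\PP\left(\frac{\pi_t(K_\varrho,\delta)-\EE\pi_t(K_\varrho,\delta)}{\sqrt{\VV\pi_t(K_\varrho,\delta)}}\leq z\right)-\Phi(z)\right|\leq C\varrho^{-(d-k)/2}.$$
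\end{theorem}

\subsection{Small distances}

Consider the \textbf{distance process}
$$\xi_\varrho=\{\dist(E,F):(E,F)\in\eta^2_{\neq},\ m(E,F)\in K_\varrho\}$$
on $\RR_+=[0,\infty)$, and let $D_m^{(\varrho)}$ be its $m$-th smallest point.

\begin{theorem}\label{thm:small}
Put $\beta=c_0\kappa_{d-2k}$ and $\gamma=d/(d-2k)$. For each $u\geq0$ there is a constant $C_u$ such that, for all $m\geq1$ and $\varrho\geq1$,
$$\left|\PP\big(\varrho^\gamma D_m^{(\varrho)}>u\big)-e^{-\beta u^{d-2k}}\sum_{i=0}^{m-1}\frac{(\beta u^{d-2k})^i}{i!}\right|\leq C_u\,\varrho^{-(d-k)}.$$
As $\varrho\to\infty$, the process $\varrho^\gamma\xi_\varrho$ converges in distribution to the Poisson process on $\RR_+$ with intensity measure $\nu(\dint x)=\beta(d-2k)x^{d-2k-1}\,\dint x$.
\end{theorem}

\subsection{Distances around a positive value}

As observed in \cite{ST}, there is no largest distance:
\begin{equation}\label{eq:sup}
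\sup\xi_\varrho=\infty\quad\text{almost surely}.
\end{equation}
Given $\sigma>0$, let $\overline D_m^{(\varrho)}$ and $\underline D_m^{(\varrho)}$ be the $m$-th points of $\xi_\varrho$ above and below $\sigma$, counted from $\sigma$. The latter is $-\infty$ if there are fewer than $m$ points below $\sigma$.

\begin{theorem}\label{thm:around}
Put $\beta_\sigma=c_0(d-2k)\kappa_{d-2k}\,\sigma^{d-2k-1}$. For each $u\geq0$ there is a constant $C_u$ such that, for all $m\geq1$ and $\varrho\geq1$,
$$\left|\PP(\varrho^dX>u)-e^{-\beta_\sigma u}\sum_{i=0}^{m-1}\frac{(\beta_\sigma u)^i}{i!}\right|\leq C_u\,\varrho^{-(d-k)}$$
both for $X=\overline D_m^{(\varrho)}-\sigma$ and for $X=\sigma-\underline D_m^{(\varrho)}$. As $\varrho\to\infty$, the process $\varrho^d(\xi_\varrho-\sigma)$ converges in distribution to the homogeneous Poisson process on $\RR$ with intensity $\beta_\sigma$.
\end{theorem}

Theorems 2.4 and 2.5 of \cite{ST} assert the same with the weaker rate $\varrho^{-(d-k)/2}$. The better rate is not new, as it also follows from the general bounds in \cite{DST,PS}.

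\section{Background material on size biasing}\label{sec:mecke}

The \textbf{Mecke formula} \cite[Corollary 3.2.3]{SW} states that, for measurable $f\geq0$,
$$\EE\sum_{(E_1,\ldots,E_n)\in\eta^n_{\neq}}f(E_1,\ldots,E_n,\eta)=\int\EE f\big(E_1,\ldots,E_n,\eta\cup\{E_1,\ldots,E_n\}\big)\,\dint\Theta^n.$$
By linearity it extends to signed $f$ for which the right side converges absolutely.

Let $h:(\AG_k^d)^2\to\{0,1\}$ be symmetric and measurable. Join two distinct flats $E,F\in\eta$ by an edge if $h(E,F)=1$, and let $U$ be the number of edges of this graph. Define the \textbf{mean degree} and its supremum by
$$a(E)=\int h(E,F)\,\Theta(\dint F),\qquad\bar a=\sup_Ea(E).$$
Let $\Lambda$ be the measure $\frac12h\,\dint\Theta^2$ on pairs of flats. Its total mass is $\lambda=\frac12\int a\,\dint\Theta=\EE U$. We assume that $\bar a$ and $\lambda$ are finite, so that
\begin{equation}\label{eq:p}
p:=\int a^2\,\dint\Theta\leq2\bar a\lambda<\infty.
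\end{equation}

Inserting two new flats $E,F$ with $h(E,F)=1$ into $\eta$ creates
$$\Delta=\Delta_{E,F}=1+\sum_{H\in\eta}\big(h(E,H)+h(F,H)\big)\ \geq\ 1$$
new edges. Since $\EE\Delta=1+a(E)+a(F)$, we have
\begin{equation}\label{eq:Delta}
\int\EE[\Delta-1]\,\dint\Lambda=p.
\end{equation}
The Mecke formula with $n=2$ gives the \textbf{size-bias identity}
\begin{equation}\label{eq:sb}
\EE[Uf(U)]=\int\EE f(U+\Delta)\,\dint\Lambda
\end{equation}
for $f\geq0$. The choice $f(u)=u$ yields $\EE U^2=\lambda^2+\lambda+p$, that is,
\begin{equation}\label{eq:var}
\tau^2:=\VV U=\lambda+p.
\end{equation}
In particular, \eqref{eq:sb} also holds for signed $f$ of at most linear growth.

\section{Proof of Theorems \ref{thm:mean} and \ref{thm:var}}\label{sec:moments}

\subsection{A preparatory lemma}

For a bounded Borel set $B\subset\RR_+$ we apply Section \ref{sec:mecke} to
\begin{equation}\label{eq:h}
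h(E,F)=\one\{m(E,F)\in K_\varrho,\ \dist(E,F)\in B\}.
\end{equation}
If $B=[0,\delta]$, then $U=\pi_t(K_\varrho,\delta)$. Let
$$\mu(B)=(d-2k)\kappa_{d-2k}\int_Br^{d-2k-1}\,\dint r$$
be the volume of $\{v\in\RR^{d-2k}:\|v\|\in B\}$. For $M\in\LG_k^d$ and $y\in M^\perp$ put $q_M(y)=V_k(K\cap(M+y))$.

\begin{lemma}\label{lem:geom}
For all $M\in\LG_k^d$ and $y\in M^\perp$,
\begin{equation}\label{eq:degree}
a(M+\varrho y)=t\varrho^k\int_{\LG_k^d}[M,L]\int_V\one\{\|v\|\in B\}\,q_M\Big(y+\frac{v}{2\varrho}\Big)\,\ell_V(\dint v)\,\QQ(\dint L),
\end{equation}
where $V=(M+L)^\perp$. Consequently, with $c_1=t\kappa_k\diam(K)^k$,
\begin{equation}\label{eq:two}
\bar a\leq c_1\varrho^k\mu(B)\qquad\text{and}\qquad\lambda=c_0\varrho^d\mu(B).
\end{equation}
\end{lemma}

\begin{proof}
Let $E=M+\varrho y$. Directions $L$ with $[M,L]=0$ contribute to neither side of \eqref{eq:degree}. For any other $L$ we have $\RR^d=L\oplus M\oplus V$. Hence each translate of $L$ is uniquely of the form $F=L+x+v$ with $x\in E$ and $v\in V$. Since $v$ is orthogonal to both flats,
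$$\dist(E,F)=\|v\|\qquad\text{and}\qquad m(E,F)=x+v/2.$$
The orthogonal projection onto $L^\perp$ fixes $V$. It maps $M$ onto the orthogonal complement of $V$ in $L^\perp$ and, by the rule `base times height', multiplies $k$-volume on $M$ by $[M,L]$. In the coordinates $(x,v)$, the measure $\ell_{L^\perp}$ in \eqref{eq:theta} is therefore $[M,L]\,\ell_E(\dint x)\,\ell_V(\dint v)$. The set of $x\in E$ with $x+v/2\in K_\varrho$ has volume $\varrho^kq_M(y+v/(2\varrho))$, and \eqref{eq:degree} follows.

The bound on $\bar a$ holds because $q_M\leq\kappa_k\diam(K)^k$ and $[M,L]\leq1$. For $\lambda$, note that the substitution $y\mapsto\varrho y$ in \eqref{eq:theta} gives
\begin{equation}\label{eq:scale}
\int a^j\,\dint\Theta=t\varrho^{d-k}\int_{\LG_k^d}\int_{M^\perp}a(M+\varrho y)^j\,\ell_{M^\perp}(\dint y)\,\QQ(\dint M),\qquad j=1,2.
\end{equation}
Take $j=1$ and use that every translate of $q_M$ has integral $V_d(K)$.
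\end{proof}

\subsection{Proof of Theorem \ref{thm:mean}}

Take $\varrho=1$ and $B=[0,\delta]$ in \eqref{eq:two}.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:var}}

Let $B=[0,\delta]$ and fix $M$. By \eqref{eq:degree}, the function $y\mapsto\varrho^{-k}a(M+\varrho y)$ is $t\mu(B)\psi(M)$ times an average of translates of $q_M$ by vectors of length at most $\delta/(2\varrho)$. Translation is continuous and isometric on $L^2(M^\perp)$. So this function converges in $L^2(M^\perp)$ to $t\mu(B)\psi(M)q_M$, and its norm is at most $t\mu(B)\|q_M\|_2$, which is bounded uniformly in $M$. Dominated convergence in \eqref{eq:scale} with $j=2$ gives
$$\varrho^{-(d+k)}p\longrightarrow t^3\mu(B)^2\,{\cal I}(K).$$
Since $\lambda$ is of order $\varrho^d$, the claim follows from \eqref{eq:var}.\hfill$\Box$

\section{Proof of Theorem \ref{thm:clt}}\label{sec:clt}

\subsection{A general bound}

We return to the general graph of Section \ref{sec:mecke}, assume $\lambda>0$, and put $W=(U-\lambda)/\tau$. Define
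$$S_-=\lambda+\sum_{H\in\eta}b(H),\qquad\text{where}\quad b(H)=\int h(E,H)\,a(E)\,\Theta(\dint E),$$
and
$$S_+=U+T,\qquad\text{where}\quad T=\sum_{(E,F,H)\in\eta^3_{\neq}}h(E,F)\,h(E,H).$$
Thus $S_+$ counts the ordered pairs of edges, equal or not, that have a vertex in common. Since $\int b\,\dint\Theta=\EE T=p$, both $S_-$ and $S_+$ have mean $\tau^2$.

\begin{lemma}\label{lem:sandwich}
Let $g:\RR\to\RR$ be bounded and non-decreasing, and let $G(w)=\int_0^wg(x)\,\dint x$. Then
$$\EE[S_-\,g(W)]\ \leq\ \tau^2\,\EE[WG(W)]\ \leq\ \EE[S_+\,g(W)].$$
\end{lemma}

\begin{proof}
By \eqref{eq:sb},
$$\tau^2\,\EE[WG(W)]=\int\EE\big[\tau\big(G(W+\Delta/\tau)-G(W)\big)\big]\,\dint\Lambda.$$
As $\Delta\geq0$ and $g$ is non-decreasing,
$$\Delta\,g(W)\ \leq\ \tau\big(G(W+\Delta/\tau)-G(W)\big)\ \leq\ \Delta\,g(W+\Delta/\tau).$$
The left inequality gives the lower bound, because $\int\Delta\,\dint\Lambda=S_-$. For the upper bound, look at the graph on $\eta\cup\{E,F\}$. Its standardized edge count is $W+\Delta/\tau$, and $\Delta$ is the number of its edges that meet $\{E,F\}$. The Mecke formula, read from right to left, therefore gives
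$$\int\EE[\Delta\,g(W+\Delta/\tau)]\,\dint\Lambda=\EE\Big[g(W)\sum_{\text{edges }e}\#\{\text{edges meeting }e\}\Big]=\EE[S_+\,g(W)].\qedhere$$
\end{proof}

\begin{proposition}\label{prop:clt}
We have
$$\sup_{z\in\RR}|\PP(W\leq z)-\Phi(z)|\ \leq\ \frac{\sqrt{\VV S_-}+\sqrt{\VV S_+}}{2\tau^2}\ \leq\ \frac{4\max\{1,\bar a\}}{\tau}.$$
\end{proposition}

\begin{proof}
\textbf{Step 1: The first inequality.} For $g$ and $G$ as in Lemma \ref{lem:sandwich}, put $R(g)=\EE[WG(W)-g(W)]$. Since $\EE S_\pm=\tau^2$, the lemma says that
$$\Cov(S_-,g(W))\leq\tau^2R(g)\leq\Cov(S_+,g(W)).$$
If $g$ takes its values in an interval of length one, then $\VV g(W)\leq1/4$, and the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:R}
-\tfrac12\sqrt{\VV S_-}\ \leq\ \tau^2R(g)\ \leq\ \tfrac12\sqrt{\VV S_+}.
\end{equation}

Fix $z$. The continuous function $f(w)=\Phi(\min\{w,z\})\,\Phi(-\max\{w,z\})/\varphi(w)$ satisfies Stein's equation: for $w\neq z$,
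$$f'(w)=g_1(w)-g_2(w),\qquad g_1(w)=wf(w),\qquad g_2(w)=\Phi(z)-\one\{w\leq z\}.$$
Both $g_1$ and $g_2$ are non-decreasing with values in $[-\Phi(-z),\Phi(z)]$, an interval of length one. This is clear for $g_2$. For $g_1$ it is classical \cite[Lemma 2.3]{CGS} and can be checked as follows. The function $r(w)=w\Phi(w)/\varphi(w)$ tends to $-1$ as $w\to-\infty$ and has derivative $\varphi(w)^{-1}\int_{-\infty}^w(w-x)^2\varphi(x)\,\dint x>0$. It remains to note that $g_1(w)$ equals $\Phi(-z)r(w)$ for $w\leq z$ and $-\Phi(z)r(-w)$ for $w\geq z$.

With the primitives $G_1,G_2$ of $g_1,g_2$ we have $f=f(0)+G_1-G_2$. Since $\EE W=0$,
$$\PP(W\leq z)-\Phi(z)=\EE[g_1(W)-g_2(W)-Wf(W)]=R(g_2)-R(g_1).$$
Applying \eqref{eq:R} to $g_1$ and $g_2$ proves the first inequality.

\medskip\noindent\textbf{Step 2: The two variances.} Let $\alpha=\max\{1,\bar a\}$. As $b\leq\bar a^2$,
$$\VV S_-=\int b^2\,\dint\Theta\leq\alpha^2p\leq\alpha^2\tau^2.$$

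The variable $T^2$ is a sum over pairs of triples, each triple forming a path with two edges. Sort the pairs by which entries of the first triple coincide with which entries of the second, and apply the Mecke formula to each class. Disjoint triples contribute $(\EE T)^2$. There are $9+18+6=33$ other classes, having one, two or three coincidences.

In each of these, the two paths form a connected graph that consists of the first path and $j\leq2$ further vertices. Order the further vertices so that each is adjacent to the first path or to an earlier further vertex. Keep one such edge for each of them, keep the two edges of the first path, and bound all other factors $h$ by $1$. Integrating out the further vertices in reverse order costs a factor of at most $\bar a^j$ and leaves $\EE T=p$. Hence $\VV T\leq33\,\alpha^2\tau^2$, and
$$\sqrt{\VV S_-}+\sqrt{\VV S_+}\leq\alpha\tau+\tau+\sqrt{33}\,\alpha\tau\leq8\,\alpha\tau.\qedhere$$
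\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}

Take $h$ as in \eqref{eq:h} with $B=[0,\delta]$. By \eqref{eq:two}, $\max\{1,\bar a\}$ is at most a constant times $\varrho^k$. The ratio $\tau^2/\varrho^{d+k}$ is at least $c_0\mu(B)\varrho^{-k}$, and by Theorem \ref{thm:var} it converges to a limit that is positive by (A1). It is therefore bounded away from zero on $[1,\infty)$. So the bound in Proposition \ref{prop:clt} is at most $C\varrho^{k-(d+k)/2}=C\varrho^{-(d-k)/2}$.\hfill$\Box$

\section{Proofs of Theorem \ref{thm:small}, Theorem \ref{thm:around} and Equation (\ref{eq:sup})}\label{sec:poisson}

\subsection{An auxiliary estimate}

Write $\xi_\varrho(B)$ for the number of points of $\xi_\varrho$ in $B$.

\begin{proposition}\label{prop:poisson}
Let $B\subset\RR_+$ be a bounded Borel set and $c_2=2c_1/c_0$. Then $\xi_\varrho(B)$ has mean $\lambda=c_0\varrho^d\mu(B)$, and
$$|\PP(\xi_\varrho(B)\in J)-\Po_\lambda(J)|\leq c_2\,\lambda\,\varrho^{-(d-k)}\qquad\text{for all }J\subset\NN_0.$$
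\end{proposition}

\begin{proof}
By \eqref{eq:two} for singletons, the flats $F$ with $m(E,F)\in K_\varrho$ and $\dist(E,F)=r$ form a $\Theta$-null set, for every $E$ and $r$. The Mecke formula with $n=3$ and $n=4$ then shows that, almost surely, different unordered pairs give different points of $\xi_\varrho$. Thus $\xi_\varrho(B)=U$ for the kernel \eqref{eq:h}, and the mean is given by \eqref{eq:two}.

We may assume $\lambda>0$. By \cite[Lemma 1.1.1]{BHJ}, the recursion
$$\lambda f(n+1)-nf(n)=\one\{n\in J\}-\Po_\lambda(J),\qquad n\in\NN_0,$$
has a bounded solution with $|f(n+1)-f(n)|\leq1/\lambda$ for $n\geq1$. Using \eqref{eq:sb}, \eqref{eq:Delta} and \eqref{eq:p} in turn,
$$|\PP(U\in J)-\Po_\lambda(J)|=\Big|\int\EE[f(U+1)-f(U+\Delta)]\,\dint\Lambda\Big|\leq\frac p\lambda\leq2\bar a.$$
Finally, $2\bar a\leq c_2\lambda\varrho^{-(d-k)}$ by \eqref{eq:two}.
\end{proof}

We shall combine this with \textbf{Kallenberg's criterion} \cite[Proposition 16.17]{Kallenberg}, in the following form. Let $\zeta$ be a Poisson process on $\RR_+$ or $\RR$ with a locally finite, non-atomic intensity measure. Point processes $\zeta_n$ converge to $\zeta$ in distribution if $\EE\zeta_n(B)\to\EE\zeta(B)$ and $\PP(\zeta_n(B)=0)\to\PP(\zeta(B)=0)$ for all bounded Borel sets $B$.

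\subsection{Proof of Theorem \ref{thm:small}}

For a bounded Borel set $B\subset\RR_+$, the count $\xi_\varrho(\varrho^{-\gamma}B)$ has mean
$$c_0\varrho^d\mu(\varrho^{-\gamma}B)=c_0\mu(B)=\nu(B).$$
Proposition \ref{prop:poisson} with $J=\{0\}$ and Kallenberg's criterion give the convergence of the processes. Moreover, $\varrho^\gamma D_m^{(\varrho)}>u$ holds exactly if $\xi_\varrho(\varrho^{-\gamma}[0,u])\leq m-1$. The choice $B=[0,u]$, $J=\{0,\ldots,m-1\}$ thus gives the stated bound with $C_u=c_2\beta u^{d-2k}$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:around}}

Let $B\subset[-u,u]$ be a Borel set and $B_\varrho=(\sigma+\varrho^{-d}B)\cap\RR_+$. The count $\xi_\varrho(B_\varrho)$ has mean
$$\lambda=\beta_\sigma\int_B\one\{x>-\sigma\varrho^d\}\Big(1+\frac{x}{\sigma\varrho^d}\Big)^{d-2k-1}\dint x.$$
For $|x|\leq u$ and $\varrho\geq1$, the integrand differs from $1$ by at most $\varrho^{-d}$ times a constant depending on $u$. Hence $|\lambda-\beta_\sigma V_1(B)|\leq C'_u\varrho^{-d}$. Since $|\Po_\lambda(J)-\Po_{\lambda'}(J)|\leq|\lambda-\lambda'|$, Proposition \ref{prop:poisson} yields
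$$\big|\PP(\xi_\varrho(B_\varrho)\in J)-\Po_{\beta_\sigma V_1(B)}(J)\big|\leq C_u\varrho^{-(d-k)}\qquad\text{for all }J\subset\NN_0.$$
With $J=\{0\}$, Kallenberg's criterion applies again. The two bounds in the theorem are the cases $B=(0,u]$ and $B=[-u,0)$ with $J=\{0,\ldots,m-1\}$.\hfill$\Box$

\subsection{Proof of (\ref{eq:sup})}

As in \cite{ST}, we use disjoint shells. Fix $\varrho$ and choose $s$ with $\|x\|\leq s$ for all $x\in K_\varrho$. For $n\geq1$ put $r_n=(4s+2)n$ and $U_n=\xi_\varrho((r_n,r_n+1])$. Both flats of a pair counted by $U_n$ have a distance from the origin in $[r_n/2-s,\,r_n/2+s+1/2]$. These intervals are disjoint, so the $U_n$ are independent. Their means $\lambda_n$ satisfy $\lambda_n\geq\lambda_1>0$, and $\VV U_n\leq\lambda_n+c_2\lambda_n^2$ by \eqref{eq:var}, \eqref{eq:p} and \eqref{eq:two}. Therefore
$$\PP(U_n>0)\geq\frac{\lambda_n^2}{\EE U_n^2}\geq\frac{1}{1+\lambda_1^{-1}+c_2}.$$
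By the Borel--Cantelli lemma, almost surely $U_n>0$ for infinitely many $n$.\hfill$\Box$

\end{document}
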